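\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.25in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\Pr{\mathbb{P}}
\def\cQ{\mathcal{Q}}
\def\eps{\varepsilon}

\title{A Short Proof of Network Common Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Agents on a social network see all private signals within distance $r$, and wish to coordinate with their neighbors when the state is high. Rospuskova, Tamuz and Zhang showed that three geometric conditions on the network guarantee network common learning. We give a simpler proof. It follows a failure of higher-order belief along a walk to an agent who doubts the state, and then shows that his signals came into view in too few batches for him to doubt it. The only probabilistic tools are Markov's inequality and a union bound. On grids of dimension at least two, the argument also covers infinite signal spaces and unbounded likelihood ratios.
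\end{abstract}

\section{Introduction}

An agent who is almost sure that a joint venture is profitable may still stay out of it, for fear that a partner is less sure, or that the partner has the same fear about someone else \citep{rubinstein1989,carlsson1993}. \cite*{rtz2026} study this problem on a social network, where an agent's partners are his neighbors and his information consists of the signals within distance $r$. They say that \emph{network common learning} holds if, as $r$ grows, confidence in the high state is likely to survive every order of reasoning about neighbors. Their main theorem gives geometric conditions under which it does. The conditions hold on the two-dimensional grid and fail on the line.

Their proof constructs a family of \emph{self-sustaining events}, which impose a threshold, with a suitably chosen slack, on the number of high signals in each intersection of neighborhoods. Three uniform limits are then established: on these events the state is learned, the neighbors' events are believed, and the events themselves are likely. A further induction shows that self-sustaining events imply belief of all orders.

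We prove the same theorem without constructing such events. Suppose that an agent lacks belief of some order. Unless he doubts the state itself, he must find it reasonably likely that a neighbor lacks belief of the previous order. We move to that neighbor, choosing the newly revealed signals so that they are not unusual, and repeat. The walk ends at an agent who doubts the state. Now sort his signals into \emph{batches}, according to the step at which they last came into view. Each batch can distort his likelihood ratio only by a limited factor, and the geometric conditions say that, apart from a small remainder, there are few batches. So he cannot doubt the state after all.

The argument has one probability estimate, which involves no geometry, and one count, which involves no probability. Because the estimate makes no use of the form of the signals, we also obtain network common learning on grids with general signal distributions.

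\subsection{Related literature}

The model, the definitions and Theorem~\ref{thm:main} are due to \cite{rtz2026}, whose proof is the only earlier one that we know. We use none of their results, but we keep two of their ideas: taking a union bound over test regions, and treating small test regions as negligible. Chains of compatible observations along a path also appear in their paper, in the proof that coordination \emph{fails} on networks with bottlenecks. That is an infection argument in the tradition of \cite{rubinstein1989}, \cite*{morris1995} and \cite{kajii1997}. We trace an infection back to its source in order to show that it cannot have started.

Self-sustaining events are the network form of the evident events of \cite{monderer1989}. Exhibiting such events is the usual way to prove common learning, as in \cite*{cripps2008}, who also show that common learning can fail when signals take infinitely many values. \cite{rtz2026} leave the case of infinitely many signals open for networks, and Theorem~\ref{thm:general} settles it on grids.

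Our weights are normalized square roots of likelihood ratios, a classical device \citep{bhattacharyya1943}. Applying Markov's inequality to their product is the first step of the bound of \cite{chernoff1952}. We apply it at a level that is the same for sets of every size, so no large deviation rate is needed.

\section{Model}

The agents $N$ are the vertices of an infinite, connected, undirected graph $G$. Agent $i$ has a finite set of neighbors $N_i$, and $B_r(i)$ is the ball of radius $r$ around him. Note that $|B_r(i)|\geq r$. A \emph{walk} is a finite sequence of agents, possibly with repetitions, in which each is a neighbor of the one before.

The state $\theta$ is $H$ or $L$ with equal probabilities. Given the state, the signals $s_i\in\{0,1\}$ are independent, with
\[
\Pr(s_i=1\mid H)=\Pr(s_i=0\mid L)=p\in(1/2,1).
\]
(If $p=1$ the state is revealed and there is nothing to prove.) Agent $i$'s \emph{observation} is $I_i^r=(s_a)_{a\in B_r(i)}$. After seeing it, he chooses between a safe action and a risky one. The risky action is optimal when he assigns probability at least $q\in(0,1)$ to the event that the state is $H$ and all of his neighbors take the risky action.

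\subsection{Iterated Beliefs on the Network}

Let $C^{q,0}_{i,r}$ be the whole probability space, and for $n\geq1$ let
\[
C^{q,n}_{i,r}=\Big\{\Pr\Big(H\cap\bigcap_{j\in N_i}C^{q,n-1}_{j,r}\;\Big|\;I_i^r\Big)\geq q\Big\}.
\]
Agent $i$ has \emph{network $q$-belief} on the event $C^q_{i,r}=\bigcap_{n\geq0}C^{q,n}_{i,r}$. All of these events are determined by $I_i^r$, so we also regard them as sets of observations.

\begin{definition}
\emph{Network common learning} holds if $\lim_{r\to\infty}\Pr(C^q_{i,r}\mid H)=1$ for every agent $i$ and every $q\in(0,1)$.
\end{definition}

The interest of this notion is that taking the risky action exactly on $C^q_{i,r}$ is an equilibrium \citep[Proposition~1]{rtz2026}. The game plays no further role below.

\section{Common Learning on Networks with Large Information Boundaries}

A \emph{test region} is an intersection of finitely many (and at least one) balls of radius $r$. We write $\cQ_i^r$ for the set of test regions contained in $B_r(i)$. The theorem has three hypotheses.

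\begin{definition}
$G$ has \emph{$(\eps,\delta)$-large information boundaries} if, for all $r>0$, all neighbors $i,j$ and all $Q\in\cQ_i^r$ with $|Q|\geq\eps|B_r(i)|$, the set $Q\setminus B_r(j)$ is empty or has at least $\delta r$ elements. It has \emph{large information boundaries} if every $\eps>0$ admits such a $\delta>0$.
\end{definition}

\begin{definition}
$G$ has \emph{subexponential-$\cQ$} if $(\sup_i|\cQ_i^r|)^{1/r}\to1$ as $r\to\infty$.
\end{definition}

\begin{definition}
$G$ has \emph{similar neighborhood sizes} if, for some constant $K$, we have $|B_r(i)|\leq K|B_r(j)|$ for all $i,j$ and all $r>0$.
\end{definition}

\begin{theorem}[\citealp{rtz2026}]\label{thm:main}
If $G$ has large information boundaries, subexponential-$\cQ$ and similar neighborhood sizes, then network common learning holds on $G$.
\end{theorem}

The proof, which is in the appendix, rests on the following decomposition. Given a walk $i_1,\ldots,i_T$, put $A_t=B_r(i_t)$ and $A_0=\emptyset$, and define
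\begin{equation}\label{eq:batches}
Q_t=A_t\cap\cdots\cap A_T,\qquad F_t=Q_t\setminus Q_{t-1}=Q_t\setminus A_{t-1}.
\end{equation}
We call $F_1,\ldots,F_T$ the \emph{batches} of the walk. The batch $F_t$ holds the signals that come into view at step $t$ and stay in view until the end. Since $\emptyset=Q_0\subseteq Q_1\subseteq\cdots\subseteq Q_T=A_T$, the batches partition the last agent's neighborhood. Also, $Q_t\in\cQ^r_{i_t}$ for $t\geq1$.

Here is why batches matter. Say that the last agent sees $m$ signals. In the high state, these normally give him evidence of order $m$ in favor of $H$, measured in log-odds. On the walk that we construct, each nonempty batch can cost him only $o(r)$ of this evidence, by subexponential-$\cQ$. Large information boundaries ensure that all but $\eps m$ of the signals lie in $O(m/r)$ batches. The total cost is thus $O(\eps m)+o(m)$, which is too little to create doubt. On the line, by contrast, a long walk in one direction delivers every signal in a batch of its own.

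\section{Common Learning with General Signals}

Suppose now that signals take values in an arbitrary measurable space. Given the state, they are independent with law $\mu_H$ or $\mu_L$, where these two laws are distinct and mutually absolutely continuous. Fix a positive, finite version $\ell$ of $d\mu_L/d\mu_H$. Beliefs are given at every observation $x$ by Bayes' rule: the odds of $L$ to $H$ are $\prod_a\ell(x_a)$, and, given the state, the unseen signals keep their product law.

\begin{theorem}\label{thm:general}
With these signals, network common learning holds in each of the following cases.
\begin{enumerate}
\item $G$ satisfies the hypotheses of Theorem~\ref{thm:main}, and $\ell$ is bounded.
\item $G$ is the grid $\mathbb{Z}^d$, with $d\geq2$.
\end{enumerate}
\end{theorem}

The second case needs no bound on $\ell$ because a walk on the grid has only $O(r)$ nonempty batches in all. There is then no remainder to be handled separately.

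\section{Conclusion}

Network common learning holds when no walk can assemble an agent's neighborhood from many separate batches, provided that there are not too many test regions. The bottlenecks of \cite{rtz2026} are at the opposite extreme, being walks on which every batch has bounded size. We do not know whether a condition on batches characterizes network common learning, or whether the bound on $\ell$ can be dropped from the first case of Theorem~\ref{thm:general}.

\appendix
\renewcommand{\thelemma}{\thesection.\arabic{lemma}}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $q\in(0,1)$. Give the signals the weights $w(1)=\frac1{2p}$ and $w(0)=\frac1{2(1-p)}$, and for an observation $x$ and a set $F$ that it covers, let $W_x(F)=\prod_{a\in F}w(x_a)$. With $\rho=2\sqrt{p(1-p)}<1$, a signal $s$ has likelihood ratio $(\rho\,w(s))^2$ in favor of $L$. Hence
\begin{equation}\label{eq:odds}
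\frac{\Pr(L\mid I_i^r=x)}{\Pr(H\mid I_i^r=x)}=\Big(\rho^{|B_r(i)|}\,W_x(B_r(i))\Big)^2 .
\end{equation}

Let $\lambda_r=r\sup_i|\cQ_i^r|$. Call an observation $x$ of agent $j$ \emph{ordinary outside} a set $A$ if $W_x(Q\setminus A)\leq\lambda_r$ for all $Q\in\cQ_j^r$. This property depends only on signals outside $A$. Given $H$, the weights are independent with mean one, so Markov's inequality and a union bound yield
\begin{equation}\label{eq:markov}
\Pr(I_j^r\text{ is not ordinary outside }A\mid H)\leq|\cQ_j^r|/\lambda_r\leq1/r .
\end{equation}

\begin{lemma}\label{lem:walk}
Suppose that all degrees are at most $\Delta$, and that $1-\Delta/r\geq\sqrt q$. If some observation $x_1\notin C^q_{i_1,r}$ of an agent $i_1$ is ordinary outside $\emptyset$, then there are a walk $i_1,\ldots,i_T$ and an observation $y$ of $i_T$ such that
\[
\Pr(H\mid I^r_{i_T}=y)<\sqrt q\qquad\text{and}\qquad W_y(F_t)\leq\lambda_r\ \text{ for every batch }F_t .
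\]
\end{lemma}

\begin{proof}
We have $x_1\notin C^{q,n}_{i_1,r}$ for some $n$. Suppose that we have reached an agent $i_t$ with an observation $x_t\notin C^{q,n}_{i_t,r}$. If $\Pr(H\mid I^r_{i_t}=x_t)<\sqrt q$, stop. Otherwise, condition on $H$ and $I^r_{i_t}=x_t$. The event $\bigcap_{j\in N_{i_t}}C^{q,n-1}_{j,r}$ then has probability less than $q/\sqrt q=\sqrt q$. By \eqref{eq:markov} and independence, the event that all neighbors' observations are ordinary outside $A_t=B_r(i_t)$ has probability at least $1-\Delta/r\geq\sqrt q$. So the second event can occur without the first. That is, some neighbor $i_{t+1}$ has an observation $x_{t+1}\notin C^{q,n-1}_{i_{t+1},r}$ that agrees with $x_t$ on $A_t\cap A_{t+1}$ and is ordinary outside $A_t$. Continue from there, with $n-1$ in place of $n$.

Every observation has belief of order zero, so we stop at some step $T$. Let $y=x_T$. The observations $x_t,\ldots,x_T$ all agree on $Q_t$, and $x_t$ is ordinary outside $A_{t-1}$. Thus $W_y(F_t)=W_{x_t}(Q_t\setminus A_{t-1})\leq\lambda_r$.
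\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Degrees are bounded, by similar neighborhood sizes with $r=1$. We show that for large $r$ there is no walk and observation $y$ as in Lemma~\ref{lem:walk}. Every observation that is ordinary outside $\emptyset$ then has network $q$-belief, and \eqref{eq:markov} gives $\Pr(C^q_{i,r}\mid H)\geq1-1/r$ for all $i$.

Choose $\eps>0$ with $\rho\,w(0)^\eps<1$, and then $\delta\in(0,\eps]$ such that $G$ has $(\eps/K,\delta)$-large information boundaries. Take a walk and an observation $y$ as in the lemma. Let $m=|A_T|\geq r$, and let $k\geq0$ be the last index with $|Q_k|<\eps m$.

Each nonempty batch $F_t$ with $t>k$ has at least $\delta r$ elements. For $t\geq2$ this is the boundary condition, since $|Q_t|\geq\eps m\geq(\eps/K)|B_r(i_t)|$ and $F_t=Q_t\setminus B_r(i_{t-1})$. For $t=1$ it holds because $|F_1|=|Q_1|\geq\eps m$. So $A_T$ is the disjoint union of $Q_k$ and at most $m/(\delta r)$ nonempty batches. As $w(1)<1<w(0)$, we get
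\[
\rho^m\,W_y(A_T)\leq\Big(\rho\,w(0)^\eps\,\lambda_r^{1/(\delta r)}\Big)^m .
\]
By subexponential-$\cQ$ we have $\lambda_r^{1/r}\to1$, so for large $r$ the expression in parentheses is below a constant $c<1$ that does not depend on the walk. By \eqref{eq:odds}, $\Pr(H\mid I^r_{i_T}=y)\geq1-c^{2r}$, which exceeds $\sqrt q$ for large $r$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Let $\rho=\int\sqrt\ell\,d\mu_H$ and $w=\sqrt\ell/\rho$. Since $\mu_H\neq\mu_L$, the Cauchy--Schwarz inequality gives $\rho<1$. The weights again have mean one given $H$, and \eqref{eq:odds} still holds. The events $C^{q,n}_{i,r}$ are measurable by Fubini's theorem. Therefore \eqref{eq:markov} and Lemma~\ref{lem:walk} hold with the same proofs. In the first case, the proof of Theorem~\ref{thm:main} now applies with $\sup w\in[1,\infty)$ in place of $w(0)$.

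In the second case, $B_r(i)$ is the set of $z\in\mathbb Z^d$ with $\sigma\cdot z\leq\sigma\cdot i+r$ for all $\sigma\in\{-1,1\}^d$. A nonempty test region $Q$ is thus determined by the $2^d$ integers $h_\sigma(Q)=\max_{z\in Q}\sigma\cdot z$. If $Q\subseteq B_r(i)$, then $h_\sigma(Q)$ is within $r$ of $\sigma\cdot i$. It follows that $\lambda_r\leq r\big(1+(2r+1)^{2^d}\big)$. Moreover, $\sum_\sigma h_\sigma$ increases strictly along a strictly increasing chain of nonempty test regions, so a walk has at most $2^{d+1}r+1$ nonempty batches.

An observation $y$ as in Lemma~\ref{lem:walk} therefore satisfies $W_y(A_T)\leq e^{O(r\log r)}$. Since $|A_T|\geq2r^2$, its odds \eqref{eq:odds} are at most $\rho^{4r^2}e^{O(r\log r)}$, which tends to zero. So no such $y$ exists for large $r$, and as before $\Pr(C^q_{i,r}\mid H)\geq1-1/r$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Bhattacharyya(1943)]{bhattacharyya1943}
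A.~Bhattacharyya.
On a measure of divergence between two statistical populations defined by their probability distributions.
\emph{Bulletin of the Calcutta Mathematical Society}, 35:99--109, 1943.

\bibitem[Carlsson and van Damme(1993)]{carlsson1993}
H.~Carlsson and E.~van Damme.
Global games and equilibrium selection.
\emph{Econometrica}, 61(5):989--1018, 1993.

\bibitem[Chernoff(1952)]{chernoff1952}
H.~Chernoff.
A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations.
\emph{Annals of Mathematical Statistics}, 23(4):493--507, 1952.

\bibitem[Cripps et~al.(2008)Cripps, Ely, Mailath, and Samuelson]{cripps2008}
M.~W. Cripps, J.~C. Ely, G.~J. Mailath, and L.~Samuelson.
Common learning.
\emph{Econometrica}, 76(4):909--933, 2008.

\bibitem[Kajii and Morris(1997)]{kajii1997}
A.~Kajii and S.~Morris.
The robustness of equilibria to incomplete information.
\emph{Econometrica}, 65(6):1283--1309, 1997.

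\bibitem[Monderer and Samet(1989)]{monderer1989}
D.~Monderer and D.~Samet.
Approximating common knowledge with common beliefs.
\emph{Games and Economic Behavior}, 1(2):170--190, 1989.

\bibitem[Morris et~al.(1995)Morris, Rob, and Shin]{morris1995}
S.~Morris, R.~Rob, and H.~S. Shin.
$p$-Dominance and belief potential.
\emph{Econometrica}, 63(1):145--157, 1995.

\bibitem[Rospuskova et~al.(2026)Rospuskova, Tamuz, and Zhang]{rtz2026}
O.~Rospuskova, O.~Tamuz, and J.~Zhang.
Local global games and network common learning.
arXiv:2607.28821, 2026.

\bibitem[Rubinstein(1989)]{rubinstein1989}
A.~Rubinstein.
The electronic mail game: Strategic behavior under ``almost common knowledge''.
\emph{American Economic Review}, 79(3):385--391, 1989.

\end{thebibliography}

\end{document}
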